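# Strong Coupling Limit of the Quadratic-Nonlinear Landau-Zener Transition with Elastic Interactions of Arbitrary Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Landau-Zener association of an atomic Bose-Einstein condensate with elastic scattering included. We determine the limit of large Landau-Zener parameter $\lambda$ for every value of the scattering parameter $\Lambda_s$, with proofs and without fitted constants. For $\kappa=\Lambda_s/\sqrt{2\lambda}<1$ the final molecular probability has a complete expansion in powers of $\lambda^{-2/3}$, uniform down to $\kappa=-\infty$. The first correction to the law $1/2-p=\ln2/[\pi\lambda(1-\kappa)]$ is a universal constant times $\kappa(3-\kappa)(1-\kappa)^{-3}\lambda^{-5/3}$. We also obtain the time evolution, including the phase of the oscillations. Near $\kappa=1$ the final probability is given by a crossover function, and for $\kappa>1$ by an algebraic expression. The three regimes combine into one formula whose relative error tends to zero uniformly in all real $\Lambda_s$.

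## 1. Introduction

The Landau-Zener (LZ) model [1] is the simplest description of a passage through resonance. Two states are coupled at constant strength, the detuning is linear in time, and the transition is missed with probability $e^{-\pi\lambda}$. In the mean-field theory of photo- and magneto-association the coupling is quadratic in the amplitudes, and elastic collisions add cubic terms. The exponential law then fails.

The collisionless problem is well studied. Itin and Törmä [2] reduced the slow passage to the second Painlevé equation and found $1/2-p(+\infty)\simeq\ln2/(\pi\lambda)$, where $p$ is the molecular probability. An interpolation formula with this asymptote was given in [3], and a quantum version of the model was solved in [4].

Collisions enter through a single parameter $\Lambda_s$. Ishkhanyan, Sokhoyan, Suominen, Leroy and Jauslin [5] proposed a variational ansatz for $p(t)$, which leads to

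$$p(+\infty)\approx\frac12-\frac{0.1992\,e^{\gamma_0/2}+0.0185}{\lambda},\qquad \gamma_0=\Big(1-\frac1{2\lambda}\Big)\frac{\Lambda_s}{\sqrt\lambda}+\frac{|\Lambda_s|}{2\pi}\sin\frac{\pi\Lambda_s}{\lambda}.\tag{1}$$

They supported it numerically for $\lambda>2$ and $-0.5\le\Lambda_s/\sqrt\lambda\le0.25$. Li et al. [6] (see also [7]) found an interaction threshold above which conversion stays incomplete in the adiabatic limit, and wrote the residue as an action integral. The closest later work is by Sadhasivam, Suzuki, Yan and Sinitsyn [8], on a Tavis-Cummings model with a Kerr term. They argued semiclassically that below threshold the interaction rescales the Painlevé result, and they estimated the exponent $2/3$ at threshold. These treatments of collisions are formal or numerical.

In the present paper we solve the strong coupling problem for all $\Lambda_s$. The leading law below threshold can be anticipated by combining [2] and [8], and the threshold and its exponent are known [6,8]. For these we claim only the proofs. To our knowledge, the following are new:

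- the complete expansion (26), with the exact interaction dependence of its first correction;
- the time-dependent formula (27)-(28);
- the crossover law (30) and the closed form (7) of the action integral of [6];
- the formula (32), uniform in all real $\Lambda_s$.

The Painlevé description of a slowly crossed pitchfork bifurcation is an established idea, used formally in [9] and rigorously, for periodic orbits, in [10]. Our higher-order adiabatic invariants are a version of the classical ones [11].

## 2. General observations

In the dimensionless variables of [5] the amplitudes obey

$$\begin{aligned}i\dot a_1&=\sqrt\lambda\,e^{-it^2}a_1^*a_2+(\Lambda_{11}|a_1|^2+\Lambda_{12}|a_2|^2)a_1,\\ i\dot a_2&=\tfrac12\sqrt\lambda\,e^{it^2}a_1^2+(\Lambda_{12}|a_1|^2+\Lambda_{22}|a_2|^2)a_2,\end{aligned}\tag{2}$$

with $|a_1|^2+2|a_2|^2=1$, $p=|a_2|^2$ and $p(-\infty)=0$. Let $\Lambda_a=2\Lambda_{11}-\Lambda_{12}$ and $\Lambda_s=\Lambda_a+\Lambda_{22}/2-\Lambda_{12}$. We introduce

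$$n=1-2p,\quad \theta=t^2+2\arg a_1-\arg a_2,\quad s=\frac{2t-\Lambda_a+\Lambda_s}{\sqrt{2\lambda}},\quad \kappa=\frac{\Lambda_s}{\sqrt{2\lambda}},\quad b=1-\kappa.\tag{3}$$

Substitution in (2) gives, with $f(n)=n\sqrt{1-n}$,

$$n_s=-\lambda H_\theta,\qquad \theta_s=\lambda H_n,\qquad H=sn-\tfrac12\kappa n^2-f(n)\cos\theta.\tag{4}$$

The apparent singularity at $n=1$ is removed by the variable $z=\sqrt{1-n}\,e^{i\theta}$. In it, $H=n(s-\operatorname{Re}z)-\kappa n^2/2$ with $n=1-|z|^2$ is a polynomial, and the system is again Hamiltonian.

Along a solution $dH/ds=n$, so $|d(H/s)/ds|\le(1+|\kappa|)/s^2$. Hence $n_\infty=n(+\infty)$ exists, and for $s>0$

$$|n_\infty-H/s|\le(1+|\kappa|)/s.\tag{5}$$

The equilibrium that starts from the atomic state has $\theta=0$ and $n=n_0(s)$, where

$$s=S(n_0),\qquad S=f'+\kappa n,\qquad k\equiv-S'=b+k_1,\qquad k_1=\frac{4-3n}{4(1-n)^{3/2}}-1.\tag{6}$$

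The function $k_1$ is increasing. It equals $\frac34n\hat g(n)$, where $\hat g(0)=1$ and $\hat g$ is comparable to $(1-n)^{-3/2}$. For $\kappa\le1$ the branch therefore reaches $n=0$ at $s=1$. For $\kappa>1$ it ends at a fold, $k=0$, at a time $s_f=\max S>1$ and with energy $E_f>0$. The fold lies at $z=q$, where $q\in(0,1)$ solves $4\kappa q^3=1+3q^2$.

We shall need the fraction $A(\kappa)$ of the disc $|z|<1$ on which $H<E_f$ at $s=s_f$. Putting $z=q+Re^{i\varphi}$, we find

$$H-E_f=R^2\Big[\frac{1-q^2}{2q}\sin^2\varphi-\frac{1+q^2}{2q^2}R\cos\varphi-\frac\kappa2R^2\Big].$$

Let $R_\pm(\varphi)$ be the roots of the bracket. The region $H>E_f$ is $0<R<R_+$. It lies inside the disc, because $H=0$ on $|z|=1$. Since $R_+(\varphi+\pi)=-R_-(\varphi)$, its area is $\frac14\int_0^{2\pi}(R_+^2+R_-^2)\,d\varphi$. Vieta's formulas then give

$$A(\kappa)=1-\frac{(1+q^2)^2}{4q^4\kappa^2}-\frac{1-q^2}{2q\kappa}=\frac{(1-q^2)^2(1+2q^2)}{(1+3q^2)^2}.\tag{7}$$

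Thus $A\sim(\kappa-1)^2/3$ as $\kappa\to1$, and $A\to1$ as $\kappa\to\infty$.

To resolve the neighborhood of $s=1$, $n=0$, we take positive scales $\eta,\nu$ and set

$$s=1+2\eta x,\qquad \sqrt n\,e^{i\theta/2}=\sqrt\nu\,(u-i\sqrt\eta\,v),\qquad r=u^2+\eta v^2=n/\nu.\tag{8}$$

With $\mathcal H=H/(2\nu\eta)$ and $g(n)=4(1+\sqrt{1-n})^{-2}$, Eq. (4) becomes, exactly,

$$\varepsilon u_x=\tfrac12\mathcal H_v,\quad \varepsilon v_x=-\tfrac12\mathcal H_u,\quad \mathcal H=\sqrt{1-\nu r}\;v^2+xr+\beta r^2+\gamma r^3g(\nu r).\tag{9}$$

Here $\varepsilon=1/(2\lambda\eta^{3/2})$, $\beta=b\nu/(4\eta)$ and $\gamma=\nu^2/(16\eta)$. We measure the distance from threshold by $\mu=(\kappa-1)(2\lambda)^{1/3}$ and use three choices of scales.

| Case | $\eta$ | $\nu$ | $\beta$ | $\gamma$ | $\varepsilon$ | Small parameter |
|---|---|---|---|---|---|---|
| 1: $\kappa<1$ | $(2\lambda)^{-2/3}$ | $4\eta/b$ | $1$ | $\eta/b^2$ | $1$ | $\sigma=\eta(1+1/b)^2$ |
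| 2: $\mu$ bounded | $(2\lambda)^{-2/3}$ | $4\sqrt\eta$ | $-\mu$ | $1$ | $1$ | $\sigma=\sqrt\eta$ |
| 3: $\kappa>1$, bounded | $b^2$ | $-4b$ | $-1$ | $1$ | $\mu^{-3}$ | $\varepsilon$ |

In case 1 each of $\eta,\nu,\gamma$ is at most $\sigma$, for every $b>0$.

## 3. Mathematical treatment

Unless stated otherwise, constants are uniform in the parameters of the case considered. We write $F\lesssim G$ for $F=O(G)$, and $F\asymp G$ for a two-sided bound. Before and after the transition we use a logarithmic time $\tau$, with $D=d/d\tau$. The notation $F=O^*(G)$ means that $F/G$ is bounded together with each of its derivatives in $\tau$ and in the phase variables.

*Motion before the transition.* Put $m=1-n_0$, $r_0=n_0/\nu$, $y=\varepsilon m/r_0$ and $\tau=\ln y$. Then $Dn_0=-n_0m$ and $Ds=kn_0m$. We consider an initial part of the branch (6) on which $y$ is small and $k\ge c_0k_1$ for a fixed $c_0>0$. The last condition is a restriction only in case 3. There it excludes a neighborhood of the fold and keeps $m/r_0$ bounded. Define

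$$L=\frac{kn_0}{4\eta}=\beta r_0+3\gamma r_0^2\hat g(n_0),\qquad h=\frac{\varepsilon}{4L^{3/2}m^{5/4}},\qquad \alpha=\frac{\varepsilon\sqrt\eta}{2L\sqrt m}.\tag{10}$$

All $\tau$-derivatives of $\ln L$, $\ln h$ and $\ln\alpha$ are bounded. Moreover,

$$y^3\lesssim h\lesssim y^{2/5},\qquad \alpha^3=mh^2/\lambda.\tag{11}$$

To check the bounds, let $\bar y=m/r_0$ and note that

$$(h/\varepsilon)^{-2/3}\asymp|\beta|r_0m^{5/6}+\gamma r_0^2m^{-2/3}.$$

This sum is $\lesssim\bar y^{-2}$. For $m\ge1/2$ it is $\gtrsim\bar y^{-1}$. For $m<1/2$ we have $\bar y\asymp\nu m$, and the two terms are comparable to $|\beta|m^{5/6}/\nu$ and $m^{-2/3}/\eta$. In cases 2 and 3 the second term is $\gtrsim\bar y^{-2/3}$. In case 1 their geometric mean with weights $4/15$ and $11/15$ is $\gtrsim\bar y^{-4/15}$. Since $\varepsilon\le1$, (11) follows.

Now set $n=n_0(1+mh\xi)$ and $\theta=\alpha\zeta$. Equation (4) becomes

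$$hD\xi=1-\frac{\sin\alpha\zeta}{\alpha}+hR_1,\qquad hD\zeta=\xi+hR_2,\tag{12}$$

where

$$R_1=-\frac{\sin\alpha\zeta}{\alpha}\,\frac{f(n)-f(n_0)}{hf(n_0)}-\xi D\ln(n_0mh),$$

$$R_2=\frac1h\Big[\frac{S(n_0)-S(n)}{k(n_0)n_0mh}-\xi\Big]+\sqrt m\,f'(n)\frac{1-\cos\alpha\zeta}{\alpha^2}-\zeta D\ln\alpha.$$

Both remainders are $O^*(1)$ for bounded $Z=(\xi,\zeta)$.

Write (12) as $hDZ=F(Z,\tau)$. Starting from $Z_0=(0,\alpha^{-1}\arcsin\alpha)$, define $Z_{j+1}$ by $F(Z_{j+1},\tau)=hDZ_j$. The Jacobian $F_Z$ is close to a rotation by $\pi/2$. The implicit function theorem and induction therefore give $Z_{j+1}-Z_j=O^*(h^{j+1})$. Thus $Z_j$ solves (12) up to a residual $O^*(h^{j+1})$.

For $e=Z-Z_j$ we use the norm $\|e\|^2=e_1^2+e_2^2\cos\alpha\zeta_j$. The linear terms of order $1/h$ cancel in its derivative. As long as $\|e\|\le h$,

$$D\|e\|\le C_1\|e\|+C_jh^j,$$

with $C_1$ independent of $j$. Take $2j/5>\max(C_1,6)$. By (11) and Gronwall's inequality, a solution with $e=0$ at some initial time keeps $\|e\|\le Cy^{2j/5}\ll h^2$. Sending the initial time to $-\infty$ along a subsequence, we obtain a solution with

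$$Z=Z_j+O(y^{2j/5}),\qquad n=n_0[1+O(h^2)].\tag{13}$$

It is the only solution with $p(-\infty)=0$. To see this, fix $\lambda$ and $\kappa$ and call it $z_*$. By (12) and (13), $z_*$ and $dz_*/ds$ are $O(1/|s|)$. The difference $e$ from another such solution has the Hamiltonian $-s|e|^2+P$, where $P=O(|e|^2)$ and $\partial_sP=O(|e|^2/|s|)$. Hence $V=|e|^2-P/s$ obeys $|dV/ds|\le CV/s^2$. Since $V(-\infty)=0$, it vanishes identically.

*Motion after the transition.* For $x>0$ let $\Omega=\sqrt{x(1+\eta x)}$ and

$$u=\sqrt{J\Omega/x}\,\cos\phi,\qquad v=-\sqrt{Jx/\Omega}\,\sin\phi,\qquad\text{so that}\qquad n=\nu\sqrt\eta\,J\,\frac{s+\cos2\phi}{\sqrt{s^2-1}}.\tag{14}$$

Equation (9) takes the form $\varepsilon\phi_x=\Omega+W_J$, $\varepsilon J_x=-W_\phi$, with

$$W=-\frac{\varepsilon J\sin2\phi}{4\Omega^2}+\beta r^2+\gamma r^3g(\nu r)-(1-\sqrt{1-\nu r})v^2,\qquad r=\frac{J(\cos^2\phi+\eta x)}{\Omega}.\tag{15}$$

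Suppose that $\nu$ and $\eta$ are small, $x$ is large, and $J$ lies in a fixed compact subinterval of $(0,\infty)$. Since $r^2\le J^2(1/x+\eta)$ and $rv^2\le J^2$, we have $\tilde W\equiv W/\Omega=O^*(x^{-1/2})$. Here we take $\tau=\ln x$ and $h=\varepsilon/(x\Omega)\le x^{-3/2}$. The Hamiltonian for the time $\tau$ is then $(J+\tilde W)/h$.

Let $\Pi$ subtract the mean over $\phi$, and let $\partial_\phi^{-1}$ be the primitive with zero mean. Define curves $J=\mathcal J_j(I,\phi,\tau)$ by $\mathcal J_0=I$ and

$$\mathcal J_{j+1}+\Pi\tilde W(\mathcal J_{j+1},\phi,\tau)=I-h\,\partial_\phi^{-1}\partial_\tau\mathcal J_j.\tag{16}$$

This equation is solved by contraction. Each $\mathcal J_j$ has mean $I$, so the primitive exists. Induction gives $\mathcal J_{j+1}-\mathcal J_j=O^*(h^j)$ and $\mathcal J_j-I=O^*(x^{-1/2})$.

Define the function $I$ by $J=\mathcal J_{N+1}(I,\phi,\tau)$. Differentiating this relation along a trajectory, and using the $\phi$-derivative of (16), we get

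$$\partial_I\mathcal J_{N+1}\,DI=-\partial_\tau(\mathcal J_{N+1}-\mathcal J_N)=O^*(h^N).$$

Consequently $J$ stays close to its initial value and tends to a limit $J_\infty$, with

$$I=J_\infty+O(x^{-3N/2}),\qquad I-J=O(\max|\tilde W|),\qquad n_\infty=\nu\sqrt\eta\,J_\infty.\tag{17}$$

The maximum is taken over the phase variables at the given $x$.

*The limit equation.* In cases 1 and 2, putting $\sigma=0$ in (9) gives $\mathcal H_0=v^2+xu^2+\beta u^4+\gamma u^6$, that is,

$$U''+xU+2\beta U^3+3\gamma U^5=0,\qquad(\beta,\gamma)=(1,0)\ \text{ or }\ (-\mu,1).\tag{18}$$

The construction (10)-(13) remains valid at $\sigma=0$. It gives a solution with

$$U=\sqrt{r_0}+O(|x|^{-2})\quad(x\to-\infty),$$

where $r_0$ is the large root of $x+2\beta r_0+3\gamma r_0^2=0$. This condition determines $U$. Indeed, the difference of two such solutions obeys $e''+[4L+O(|x|^{-5/4})]e=0$ with $L\asymp|x|$. By the Liouville-Green theorem [12], a nonzero $e$ would oscillate with amplitude $\asymp|x|^{-1/4}$.

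Along $U$ the energy $E=\mathcal H_0$ obeys $E'=U^2$, so $U$ exists for all $x$. For large $x$ we have $E\ge U'^2+(x-C)U^2$. Hence $E=O(x)$ and $U$ is bounded. The quantity $\tilde E=x^{-1/2}(E+UU'/2x)$ then satisfies

$$\tilde E'=-x^{-3/2}\big(\tfrac32\beta U^4+2\gamma U^6\big)-\tfrac34x^{-5/2}UU'=O(\tilde E/x^2).$$

It follows that

$$\lim_{x\to+\infty}x^{-1/2}(U'^2+xU^2)\tag{19}$$

is finite and positive. We denote this limit by $J_0$ in case 1 and by $\Phi(\mu)$ in case 2. The estimates are uniform for bounded $\mu$, so $\Phi$ is continuous.

In case 1, Eq. (18) is the second Painlevé equation, and we use the theorem of Its and Kapaev [13]. Every nonzero real solution behaves as

$$d\,x^{-1/4}\big[\sin\big(\tfrac23x^{3/2}+\tfrac34d^2\ln x-\chi\big)+o(1)\big],\qquad x\to+\infty.$$

Put

$$\varsigma=(e^{\pi d^2}-1)^{1/2}\exp i\big[\tfrac32d^2\ln2-\tfrac\pi4+\chi-\arg\Gamma(id^2/2)\big].$$

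If $\varsigma$ is real, the solution decays as $x\to-\infty$. Otherwise it oscillates about $\pm\sqrt{-x/2}$ with amplitude $\rho|2x|^{-1/4}$, where $\pi\rho^2=\ln[(1+|\varsigma|^2)/(2|\operatorname{Im}\varsigma|)]$.

Our solution neither decays nor oscillates, so $\varsigma=\pm i$. As in [2], this gives $J_0=d^2=\ln2/\pi$. It also gives

$$\begin{gathered}2\sqrt x\,U^2=J_0\big[1+\cos\big(\tfrac43x^{3/2}+\tfrac32J_0\ln x+\Theta_0\big)\big]+o(1),\\ \Theta_0=\tfrac\pi2+3J_0\ln2-2\arg\Gamma(1+iJ_0/2).\end{gathered}\tag{20}$$

*Matching to all orders.* We vary $\sigma$ at fixed $b$ in case 1, and at fixed $\mu$ in case 2. Take $X$ and $N$ large. Let $\mathbf u_X(x;\sigma)$ solve (9) with the value at $x=-X$ given by $Z_j$. By (13), we can choose $j$ so that this value is within $O(X^{-N})$ of the true one. Let $F_X(\sigma)$ be the invariant $I$ of order $N$, evaluated on $\mathbf u_X$ at $x=X$. We need two facts about these objects.

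First, for $|x|\asymp X$ and small $\sigma X\ge0$, the coefficients in (12) and (15) depend smoothly on $\sigma X$, with bounded derivatives. This follows from (10), because $\alpha$ enters (12) only through $\alpha^2$. The map from $(\xi,\zeta)$ to $(u,v)$ is also smooth in $\sigma$, by (8) and (10). The finitely many operations that produce $Z_j$ and $I$ preserve this property. Thus each $\sigma$-derivative of the initial value or of $I$ costs at most a factor $X$, whatever $j$ and $N$ are.

Second, the linearization of (18) about $U$ is $e''+Ve=0$. For large $|x|$ of either sign, $V=V_0+O(|x|^{-1/2})$, with $V_0\asymp|x|$ and $V_0'=O(1)$. The logarithmic derivative of $e'^2+V_0e^2$ is therefore $O(1/|x|)$. So the linearized propagator on $[-X,X]$ is bounded by a fixed power of $X$.

When $\sigma$ and the initial error are below a sufficiently high negative power of $X$, Duhamel's formula keeps the solution close to $U$ and preserves this bound. The successive $\sigma$-derivatives of $\mathbf u_X$ solve the linearized equation with sources that are polynomial in the lower derivatives. The coefficients of these sources are bounded by powers of $X$.

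Consequently, for each $l$ there is an $M$, *independent of $N$*, such that for $\sigma\le X^{-M}$ and $N\ge2M$

$$\begin{gathered}|J_\infty-F_X|\le CX^{M-N},\qquad|\partial_\sigma^{l+1}F_X|\le CX^M,\\ \max_{|x|\le X}|(u,v)-(U,U')|\le C(\sigma X^M+X^{M-N}).\end{gathered}\tag{21}$$

The first inequality also uses (17).

For small $\Delta$ take $X=\Delta^{-1/(2M)}$ and $N=M(2l+3)$. Let $T_\Delta$ be the Taylor polynomial of $F_X$ of degree $l$. By (21),

$$|J_\infty-T_\Delta|\le C\Delta^{l+1/2}\qquad(0<\sigma\le\Delta).$$

For $\Delta/2\le\Delta'\le\Delta$, the coefficients of $\sigma^i$ in $T_\Delta$ and $T_{\Delta'}$ therefore differ by $O(\Delta^{l+1/2-i})$. Summing over dyadic values of $\Delta$, we see that they converge. The limit polynomial approximates $J_\infty$ to within $O(\sigma^{l+1/2})$. Since $l$ is arbitrary,

$$J_\infty=c^{(0)}+c^{(1)}\sigma+\dots+c^{(l)}\sigma^l+O(\sigma^{l+1}),\tag{22}$$

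uniformly in $b>0$ or in bounded $\mu$. The coefficient $c^{(0)}$ is the limit (19).

In case 1, $F_X$ depends on the parameters only through $(\eta,\nu,\gamma)=\eta(1,4/b,1/b^2)$. The $j$th term of (22) is therefore $\eta^jP_j(1/b)$, where $P_j$ is a polynomial of degree at most $2j$.

*The first correction.* In case 1, $\mathcal H=\mathcal H_0+\eta\mathcal H_1+O(\eta^2)$, where

$$\mathcal H_1=xv^2+2(1-1/b)u^2v^2+u^6/b^2.$$

We remove total derivatives from $\mathcal H_1$, in the spirit of Kodama's normal form [14]. Let

$$\Xi_1=2u^3v+\mathcal H_0^2,\qquad \Xi_2=3xuv-\tfrac32u^2-u^3v+x^2\mathcal H_0+\tfrac32\mathcal H_0^2.$$

Along the flow $u'=v$, $v'=-xu-2u^3$ one finds

$$\dot\Xi_1=8u^2v^2-2u^6,\qquad \dot\Xi_2=5(xv^2+u^6).$$

Hence, with $\Xi=\frac14(1-1/b)\Xi_1+\frac15\Xi_2$,

$$\mathcal H_1=c\,u^6+\dot\Xi,\qquad c=\frac1{b^2}-\frac1{2b}-\frac12=\frac{\kappa(3-\kappa)}{2(1-\kappa)^2}.\tag{23}$$

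The first variation of (9) in $\eta$ has exactly one solution $\mathbf u_1$ with an expansion in powers of $|x|^{-1/2}$ at $-\infty$. A formal series exists because $x+6U^2\sim-2x$, and variation of constants turns it into a solution. It is unique because homogeneous solutions oscillate. By (23), it is

$$\mathbf u_1=c\,(w,w')+\mathbf Y,\qquad \mathbf Y=\tfrac12(\Xi_v,-\Xi_u),$$

where $w$ is defined by

$$w''+(x+6U^2)w=-3U^5,\qquad w=-\tfrac34U^3+O(|x|^{-1})\quad(x\to-\infty).\tag{24}$$

The $\eta$-derivative of the initial value given by $Z_j$ also has a power expansion. It solves the variational equation to arbitrarily high order as $j$ grows. Hence $\partial_\eta\mathbf u_X|_{\eta=0}$ agrees with $\mathbf u_1$ on $[-X,X]$ up to an arbitrarily high power of $1/X$. The matching argument then gives

$$P_1=\lim_{x\to+\infty}\big[c\,dI\cdot(w,w')+T\big],\qquad T=\partial_\eta I+dI\cdot\mathbf Y.$$

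Here $dI$ is the differential in $(u,v)$, and everything is evaluated along $U$ at $\eta=0$.

Consider the first term. From (24), the quantity $E=w'^2+xw^2$ obeys

$$(\sqrt E)'\le\frac{1+6J_0+o(1)}{2x}\sqrt E+O(x^{-5/4}),$$

so $\sqrt E=O(x^{6/5})$. The corresponding variations of $J$ and $\phi$ are $O(x)$. At $\eta=0$ we have $I-J=O^*(x^{-3/2})$, and therefore $d(I-J)\cdot(w,w')\to0$. Moreover, the derivative of $dI\cdot(w,w')$ is $-3U^5I_v+O(x^{-2})=O(x^{-3/2})$, which is integrable. Thus $dI\cdot(w,w')\to2K$, where

$$K=\lim_{x\to+\infty}x^{-1/2}(U'w'+xUw)\tag{25}$$

is a finite number that involves no parameters.

It follows that $T$ also has a finite limit, and we show that this limit is zero. By (15) and (16), $I$ is a smooth function of $J$, $\phi$, $x^{-3/2}$ and $\eta x$. By (14) at $\eta=0$, $\Xi$ is $x^{5/2}$ times a polynomial in $x^{-3/2}$. Eliminating $J$ in favor of $I=J_0+O(x^{-3N/2})$, we obtain

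$$T=x^{5/2}t_0(\phi)+x\,t_1(\phi)+O(x^{-1/2}),$$

with periodic $t_0$ and $t_1$. The angle $\phi$ increases continuously without bound. A finite limit therefore forces $t_0=t_1=0$, so $T\to0$ and $P_1=2cK$.

Combining (17), (22) and (23), we arrive at the main result. *For every $l\ge1$ and all $\kappa<1$ with $\sigma=(2\lambda)^{-2/3}[1+(1-\kappa)^{-1}]^2$ sufficiently small,*

$$\boxed{\;\frac12-p(+\infty)=\frac1{\lambda(1-\kappa)}\Bigg[\frac{\ln2}{\pi}+\frac{K\,\kappa(3-\kappa)}{(1-\kappa)^2(2\lambda)^{2/3}}+\sum_{j=2}^{l}\frac{P_j\big(\frac1{1-\kappa}\big)}{(2\lambda)^{2j/3}}+O(\sigma^{l+1})\Bigg]\;}\tag{26}$$

*where the constant in the remainder depends only on $l$.*

The first correction vanishes at $\kappa=0$, so it does not appear in the collisionless problem of [2]. Its dependence on $\kappa$ cannot be obtained by rescaling the coupling as in [8].

*Time dynamics below threshold.* Fix $\kappa<1$, let constants depend on it, and put $x=\frac12(2\lambda)^{2/3}(s-1)$. We show that *for some $\delta>0$ and all large $\lambda$,*

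$$1-2p(t)=\begin{cases}n_0(s)\,[1+O(|x|^{-3})],&x\le-1,\\[4pt] \dfrac{4(2\lambda)^{-2/3}}{1-\kappa}\,\big[U^2(x)+O(\lambda^{-1/2})\big],&|x|\le\lambda^\delta,\\[10pt] \dfrac{2J_0}{\lambda(1-\kappa)}\,\dfrac{s+\cos\Theta+O(sx^{-3/2}+s\lambda^{-\delta})}{\sqrt{s^2-1}},&x\ge1,\end{cases}\tag{27}$$

*where*

$$\Theta=\frac\lambda2\Big(s\sqrt{s^2-1}-\operatorname{arccosh}s\Big)+J_0\Bigg[\ln2\lambda+\frac32\ln\frac{s-1}{s+1}+\frac{3\ln\frac{s+1}2-2\kappa(s-1)}{1-\kappa}\Bigg]+\Theta_0.\tag{28}$$

The three ranges overlap and cover the whole time axis.

The second line is (21) with $X=\lambda^\delta$ and $\delta$ small. It implies the other two lines for bounded $x$. For large negative $x$, the first line is (13). Indeed, $h\asymp\lambda^{-1}n_0^{-3/2}m$ and $1-s\asymp n_0m^{-1/2}$, so $h\lesssim|x|^{-3/2}$.

For the third line we use (14). We have $W=W_1+O^*(\eta/x+\eta^2)$, where

$$W_1=-\frac{J\sin2\phi}{4\Omega^2}+r^2-\frac\nu2rv^2=O^*(1/x+\eta).$$

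Since $(1/x+\eta)/\Omega\lesssim x^{-3/2}+\eta^{3/2}$, Eqs. (17) and (22) give $J=J_0+O(x^{-3/2}+\eta)$. Therefore

$$\phi_x=\Omega+\partial_JW_1|_{J=J_0}+O\big((x^{-1}+\eta)(x^{-3/2}+\eta)\big).$$

The mean over $\phi$ of the first two terms is

$$\Omega+2J_0\Big[\frac3{8\Omega^2}-\frac{\kappa\eta}{b}+\frac{3\eta}{4b(1+\eta x)}\Big]=\frac12\Theta_x.$$

We integrate the oscillating part once by parts and the remainder directly. For $x\ge x_1$, with $x_1$ large, this yields

$$\big|[2\phi-\Theta]_{x_1}^{x}\big|\le C\big(x_1^{-3/2}+s\sqrt\eta\big).\tag{29}$$

At $\eta=0$, the same estimate shows that the phase in (20) is accurate to $O(x^{-3/2})$. For $x\le X$ that phase differs from $\Theta$ by $O(\eta x^{5/2})$. Hence, by (21), $2\phi-\Theta=O(X^{-3/2})$ modulo $2\pi$ at $x=X$. Applying (29) between $X$ and $x$ completes the proof of (27).

*At and above threshold.* In case 2, Eqs. (17) and (22) give the crossover law. *Uniformly for bounded $\mu$,*

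$$\frac12-p(+\infty)=2(2\lambda)^{-2/3}\big[\Phi(\mu)+O(\lambda^{-1/3})\big].\tag{30}$$

Next we prove that

$$n_\infty/A(\kappa)\to1\quad\text{as }\mu\to+\infty,\ \text{uniformly for bounded }\kappa>1.\tag{31}$$

It suffices to consider sequences in case 3 with $\kappa\to\kappa_*\ge1$. The scaled fold time $x_f$ and fold energy $\mathcal H_f$ then have positive limits, equal to $1/3$ and $1/27$ if $\kappa_*=1$.

Fix a small $\Delta>0$. By (13), at $x=x_f-\Delta$ the solution tends to the equilibrium as $\varepsilon\to0$. We have $d\mathcal H/dx=r$ and $\mathcal H\ge xr-r^2+r^3$, so $r$ remains bounded. Hence at $x=x_f+\Delta$

$$\mathcal H=\mathcal H_f+O(\Delta)+o(1).$$

For $s>s_f$ the only critical point of $H$ in $|z|<1$ is its maximum. Indeed, $S(n)=s$ has no root, and the equation $\kappa n-f'(n)=s$ for $\theta=\pi$ has exactly one. The intermediate level sets are therefore regular closed curves. On such curves the classical adiabatic theorem [11] conserves the enclosed area up to $O(\varepsilon)$ on any fixed interval $[x_f+\Delta,X]$. We apply it in the variables $(u,v)$ if $\kappa_*=1$, and in $z$ if $\kappa_*>1$.

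Let $\mathcal A$ be $\pi^{-1}$ times the $(u,v)$-area of the set where $\mathcal H$ is below its current value. Since level sets have zero measure, this area is continuous in energy, time and $\kappa$. At the fold it equals $A/(\nu\sqrt\eta)$, which has a positive limit. At $x=X$,

$$\mathcal A=n_\infty/(\nu\sqrt\eta)+O(X^{-1/2}).$$

This follows from (15) and (17) if $\kappa_*=1$, and from (5) if $\kappa_*>1$. Letting $\varepsilon\to0$, and then $\Delta\to0$ and $X\to\infty$, we obtain (31).

It remains to treat $\kappa\to+\infty$. Put

$$\hat s=\kappa^{-1/3}(s-\kappa),\qquad \hat z=\kappa^{1/3}z,\qquad \hat H=\kappa^{1/3}(s-\kappa/2-H)=\hat s|\hat z|^2+\tfrac12|\hat z|^4+n\operatorname{Re}\hat z.$$

Then $d\hat H/d\hat s=|\hat z|^2$. By (13), $|\hat s\hat z|\to1/2$ and $\hat H\to0$ as $\hat s\to-\infty$, so $\hat H\ge0$ at all times.

For $\hat s\le-2$, the equality $|\hat z|=2/|\hat s|$ would make $\hat H$ negative. Thus $|\hat z|<2/|\hat s|$ there, and $\hat H(-2)\le2$. On $[-2,2]$ we have $|\hat z|^2\le C(1+\hat H)$, so $\hat H(2)\le C$. For $\hat s\ge2$,

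$$\frac{d}{d\hat s}\frac{\hat H}{\hat s}\le\frac{|\hat z|-\frac12|\hat z|^4}{\hat s^2}\le\frac1{\hat s^2}.$$

Since $\hat H/\hat s\to|\hat z(+\infty)|^2$, we conclude that $p(+\infty)\le C\kappa^{-2/3}$, uniformly in $\lambda$. Hence $n_\infty/A\to1$ in this regime too.

Comparing (30) with (26) and (31) at fixed large $|\mu|$ gives the tails of the crossover function:

$$\Phi(\mu)=\frac{\ln2}{\pi|\mu|}+\frac{2K}{|\mu|^3}+O(|\mu|^{-5})\quad(\mu\to-\infty),\qquad \Phi(\mu)\sim\frac{\mu^2}{12}\quad(\mu\to+\infty).$$

Every sequence with $\lambda\to\infty$ has a subsequence in one of the regimes treated above. Define $B(\kappa)=1$ for $\kappa\le1$ and $B(\kappa)=3A(\kappa)/(\kappa-1)^2$ for $\kappa>1$. Then, *as $\lambda\to\infty$, uniformly in $-\infty<\Lambda_s<+\infty$,*

$$\boxed{\;\frac12-p(+\infty)=2(2\lambda)^{-2/3}\,\Phi\big((\kappa-1)(2\lambda)^{1/3}\big)\,B(\kappa)\,[1+o(1)].\;}\tag{32}$$

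Finally, we compare with Eq. (1) as $\lambda\to\infty$ at fixed $\Lambda_s/\sqrt\lambda$. At the edge of its stated range, $\Lambda_s/\sqrt\lambda=0.25$, Eq. (1) gives $0.248$ for the coefficient of $1/\lambda$. By (26), the true value is $0.268$. The slope of this coefficient with respect to $\Lambda_s/\sqrt\lambda$ at zero is $0.100$ in (1), whereas the true slope is $\ln2/(\pi\sqrt2)\approx0.156$.

Thus (1) is not asymptotically exact. The conclusion of [5] that negative $\Lambda_s$ favors association is confirmed at leading order. By (26), the gain continues without saturation as $\Lambda_s\to-\infty$.

## 4. Summary

We have determined the strong coupling limit of LZ association for elastic interactions of any strength. The derivation has three steps.

1. Before and after the transition, the motion is described to arbitrary order, uniformly in the strength of attraction.
2. These descriptions are joined through the limit equation (18). Polynomial bounds on its linearization justify the matching to all orders. The identity (23) reduces the first correction to a single constant.
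3. Above threshold, conservation of phase area and its evaluation in closed form give the unconverted fraction (7).

The unconverted fraction is of order $1/\lambda$ for fixed $\Lambda_s/\sqrt{2\lambda}<1$. It is of order $\lambda^{-2/3}$ in a window of width $\lambda^{1/6}$ around $\Lambda_s=\sqrt{2\lambda}$, and of order one for fixed $\Lambda_s/\sqrt{2\lambda}>1$. Formula (32) covers these regimes and the passages between them.

The constant $K$ and the function $\Phi$ are defined by convergent limits of solutions of (18) and (24). We have not evaluated them numerically, and we have not proved that $K\ne0$. The constants in the error terms are not explicit, so we make no claim about accuracy at a particular moderate $\lambda$. Above threshold only the leading term has been obtained.

## References

1. L. D. Landau, Phys. Z. Sowjetunion **2**, 46 (1932); C. Zener, Proc. R. Soc. London A **137**, 696 (1932).
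2. A. P. Itin and P. Törmä, arXiv:0902.3351; arXiv:0901.4778.
3. A. M. Ishkhanyan, arXiv:0912.4763.
4. R. K. Malla, V. Y. Chernyak, C. Sun and N. A. Sinitsyn, arXiv:2112.12302.
5. A. Ishkhanyan, R. Sokhoyan, K.-A. Suominen, C. Leroy and H.-R. Jauslin, *Quadratic-nonlinear Landau-Zener transition for association of an atomic Bose-Einstein condensate with inter-particle elastic interactions included*, arXiv preprint (November 2009).
6. J. Li, D.-F. Ye, C. Ma, L.-B. Fu and J. Liu, arXiv:0807.1691.
7. A. P. Itin and S. Watanabe, Phys. Rev. E **76**, 026218 (2007).
8. V. G. Sadhasivam, F. Suzuki, B. Yan and N. A. Sinitsyn, arXiv:2403.09291.
9. G. J. M. Marée, SIAM J. Appl. Math. **56**, 889 (1996).
10. K. Uldall Kristiansen, arXiv:1402.7189.
11. M. Kruskal, J. Math. Phys. **3**, 806 (1962); V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed. (Springer, 2006), Sec. 6.4.
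12. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Ch. 6.
13. A. R. Its and A. A. Kapaev, Math. USSR Izv. **31**, 193 (1988); *NIST Digital Library of Mathematical Functions*, §32.11(iii), with $x$ replaced by $-x$.
14. Y. Kodama, Phys. Lett. A **107**, 245 (1985).
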